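\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathbb{L}}
\DeclareMathOperator{\bl}{bl}
\DeclareMathOperator{\hbl}{hbl}
\DeclareMathOperator{\WL}{WL}
\DeclareMathOperator{\Conn}{Conn}

\title{The exact threshold for the rational splitting of a based mapping space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kuribayashi and Yamaguchi proved that the restriction fibration $\F_*(X\cup_\alpha e^{k+1},Y)\to\F_*(X,Y)$ is rationally trivial if $Y$ is highly connected and the bracket length of $\alpha$ exceeds the Whitehead length $\WL(Y)$. We introduce the \emph{higher bracket length} $\hbl(\alpha)$, which is computed by linear algebra from a Quillen model of $X$. It is at least the bracket length, and it can be arbitrarily large when the bracket length is zero. We prove that the fibration is rationally trivial for every simply-connected $Y$ with $\WL(Y)\le n$ if and only if $\hbl(\alpha)>n$. No further connectivity is assumed, and the splitting holds over all components. The threshold remains exact among arbitrarily highly connected targets if $X$ has positive weights or $n=0$. For general $X$ it is exact among such targets up to a factor of two.
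\end{abstract}

\maketitle

\section{Introduction}

Fix a simply-connected finite CW complex $X$ and a based map $\alpha\colon S^k\to X$ with $k\ge2$, and put $X_\alpha=X\cup_\alpha e^{k+1}$. For a simply-connected space $Y$, restriction of based maps defines a fibration
\begin{equation}\label{eq:fib}
\Omega^{k+1}Y\longrightarrow \F_*(X_\alpha,Y)\stackrel{i^\sharp}{\longrightarrow}\F_*(X,Y).
\end{equation}
We call it \emph{rationally trivial} if, after $Y$ is replaced by its rationalization $Y_\Q$, it is fibre homotopy equivalent to the product fibration over the whole base. The base may have many components. Each component of $\F_*(X,Y)$ is rationalized by the corresponding component of $\F_*(X,Y_\Q)$ \cite[Chapter II, Theorem 3.11]{HMR}. Our purpose is to determine, for a given $\alpha$, exactly which bounds on the nilpotency of the homotopy Lie algebra of $Y$ force \eqref{eq:fib} to be rationally trivial.

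For a graded Lie algebra $L$, write $L^{(0)}=L$ and $L^{(n+1)}=[L,L^{(n)}]$. Put $L_Y=\pi_*(\Omega Y)\otimes\Q$, and let $[\alpha]\in L_X$ be the class adjoint to $\alpha$. The \emph{bracket length} and the \emph{Whitehead length} are
\[
\bl(\alpha)=\sup\{n \mid [\alpha]\in L_X^{(n)}\},\qquad \WL(Y)=\sup\{n\mid L_Y^{(n)}\ne0\},
\]
with $\WL(Y)=0$ if $L_Y=0$. Kuribayashi and Yamaguchi \cite[Theorem 1.2]{KY} proved that \eqref{eq:fib} is rationally trivial when
\begin{equation}\label{eq:KY}
\bl(\alpha)>\WL(Y)\quad\text{and}\quad \Conn(Y)\ge\max\{k+1,\dim X\},
\end{equation}
where $\Conn$ denotes connectivity. We remove the second condition and replace the first by the best possible one.

The new invariant is defined as follows. Let $(\LL(W),d)$ be a minimal Quillen model of $X$, and let $z_\alpha$ be a cycle representing $[\alpha]$. For $n\ge1$, put
\[
\beta_n(x_0\otimes\dots\otimes x_n)=[x_0,[x_1,\dots,[x_{n-1},x_n]\dots]].
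\]
Adjoin freely to $\LL(W)$ an $(n+1)$-linear operation $h$ of degree $1$ which is a null-homotopy of $\beta_n$. The result is the differential graded Lie algebra
\begin{equation}\label{eq:P}
P_n=\LL\bigl(W\oplus h(P_n^{\otimes(n+1)})\bigr),\qquad dh(\xi)=\beta_n(\xi)-h(d\xi).
\end{equation}
This is a recursion on the degree; see Section~\ref{sec:3}. Put $P_0=0$.

\begin{defn}
The \emph{higher bracket length} $\hbl(\alpha)$ is the supremum of the integers $n\ge0$ for which the image of $z_\alpha$ in $P_n$ is a boundary.
\end{defn}

For each $n$, the condition is the solvability of a finite system of linear equations. Proposition~\ref{prop:univ} shows that $\hbl(\alpha)$ is independent of the choices, and that it is finite unless $[\alpha]=0$. Our main theorem is the following.

\begin{thm}\label{thm:main}
For each integer $n\ge0$, the following are equivalent.
\begin{enumerate}
\item $\hbl(\alpha)>n$.
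\item The fibration \eqref{eq:fib} is rationally trivial for every simply-connected space $Y$ with $\WL(Y)\le n$.
\end{enumerate}
In particular, if $\hbl(\alpha)>\WL(Y)$, then
\[
\F_*(X_\alpha,Y_\Q)\simeq\F_*(X,Y_\Q)\times\Omega^{k+1}Y_\Q
\]
over $\F_*(X,Y_\Q)$.
\end{thm}

The next result shows that Theorem~\ref{thm:main} contains the theorem of \cite{KY}. It also shows that the gain is unbounded, even for highly connected targets.

\begin{thm}\label{thm:compare}
One has $\hbl(\alpha)\ge\bl(\alpha)$, with equality if $X$ is coformal. For every $n\ge1$ there are a simply-connected finite complex $X$ and a map $\alpha\colon S^{6n+8}\to X$ with $\bl(\alpha)=0$ and $\hbl(\alpha)\ge n$.
\end{thm}

The implication (2)$\Rightarrow$(1) of Theorem~\ref{thm:main} is proved with a map $X\to Y$ that does not extend over $X_\alpha$. No such map exists in the connectivity range of \eqref{eq:KY}, so a converse in that range needs a different construction.

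We say that $X$ has \emph{positive weights} if it has a minimal Quillen model in which $W$ carries a second grading, by positive integers, whose extension to $\LL(W)$ is preserved by $d$; compare \cite{BMSS}. Formal spaces and coformal spaces have positive weights.

\begin{thm}\label{thm:sharp}
Suppose that $\hbl(\alpha)=n<\infty$. Then there are rational spaces $Y$ of arbitrarily high connectivity, with $\dim\pi_*(Y)<\infty$ and $\WL(Y)\le 2n$, for which
\[
\F_*(X_\alpha,Y)\quad\text{and}\quad\F_*(X,Y)\times\Omega^{k+1}Y
\]
have different rational Betti numbers. If $X$ has positive weights, these spaces can be chosen with $\WL(Y)=n$.
\end{thm}

Thus, if $n=0$ or $X$ has positive weights, Theorem~\ref{thm:main} remains an equivalence when $Y$ is required to be as highly connected as one wishes. This is so even if (2) asks only for an abstract rational homotopy equivalence with the product. We do not know whether $2n$ can be replaced by $n$ in Theorem~\ref{thm:sharp} for every $X$.

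Applying the theorems cell by cell gives a decomposition into iterated loop spaces, together with a converse.

\begin{cor}\label{cor:dec}
Let $X$ be a finite complex whose $1$-skeleton is a point and which has $n_j$ cells of dimension $j$. Let $m$ be the least higher bracket length of the attaching maps $S^{j-1}\to X^{j-1}$, $j\ge3$. If $Y$ is simply-connected and $\WL(Y)<m$, then
\[
\F_*(X,Y_\Q)\simeq\prod_{j\ge2}(\Omega^jY_\Q)^{n_j}.
\]
In particular, all components of $\F_*(X,Y)$ have the rational homotopy type of one and the same H-space.

If $m<\infty$, the decomposition fails for some arbitrarily highly connected spaces $Y$ with $\WL(Y)\le2m$. One can take $\WL(Y)=m$ if the skeleta of $X$ have positive weights.
\end{cor}

The first assertion extends \cite[Theorem 1.3]{KY}. The closest later result known to us is due to Buijs and Guti\'errez \cite{BuG}. They showed that all components of $\F_*(X,Y)$ are rationally H-spaces if $X$ has cone length two and its bracket length exceeds the Whitehead length of $Y$. Corollary~\ref{cor:dec} needs no bound on the cone length. Kotani \cite{Ko} and F\'elix and Tanr\'e \cite{FT} gave criteria of another kind for the component of the constant map. These compare the cup length or the category of $X$ with the least word length in the differential of the minimal Sullivan model of $Y$.

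Section~\ref{sec:2} turns the splitting problem into a question about maps from $X$ to function spaces. Section~\ref{sec:3} establishes the universal property of $P_n$ and proves Theorems~\ref{thm:main} and~\ref{thm:compare}. Section~\ref{sec:4} constructs the highly connected targets and proves Theorem~\ref{thm:sharp} and Corollary~\ref{cor:dec}. A normal form for minimal Sullivan models used there is proved in the appendix.

Throughout, $Y$ and $T$ are based simply-connected spaces of CW homotopy type with rational homology of finite type. We write $\F(Z,Y)$ for the space of free maps, based at the constant map. Vector spaces are over $\Q$, and DGL stands for differential graded Lie algebra. We use the theory of Lie and Sullivan models as in \cite{FHT}. In particular, every positively graded DGL $L$ of finite type is a Lie model of a rational space $T$, and maps $X\to T$ correspond up to homotopy to morphisms $\LL(W)\to L$.

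\section{A splitting criterion for a mapping space}\label{sec:2}

In this section $Y$ is rational. Composition with $\alpha$ defines a map $\alpha^\sharp\colon\F_*(X,Y)\to\Omega^kY$. The fibration \eqref{eq:fib} is the pullback along $\alpha^\sharp$ of the fibration $\F_*(D^{k+1},Y)\to\Omega^kY$, whose total space is contractible.

\begin{lem}\label{lem:crit}
The following are equivalent.
\begin{enumerate}
\item[(a)] The fibration \eqref{eq:fib} is fibre homotopy trivial.
\item[(b)] The map $\alpha^\sharp$ is homotopic to the constant map at the base point.
\item[(c)] For every connected finite complex $Z$ and every based map $g\colon X\to\F(Z,Y)$, the class of $g\alpha$ in $\pi_k(\F(Z,Y))$ is zero.
\end{enumerate}
\end{lem}

\begin{proof}
The pullback description gives (b)$\Rightarrow$(a). If (a) holds, then $i^\sharp$ has a section. Hence $\alpha^\sharp$ factors through the contractible space $\F_*(D^{k+1},Y)$, which gives (b).

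By the exponential law, (c) says that the composite of $\alpha^\sharp$ with any map $Z\to\F_*(X,Y)$ is freely homotopic to the constant map at the base point. So (b) implies (c).

Assume (c). Taking $Z$ to be a point shows that $\alpha^\sharp$ lands in the base component of $\Omega^kY$. This component is a product of rational Eilenberg--Mac Lane spaces, and $\F_*(X,Y)$ has CW homotopy type. The homotopy class of $\alpha^\sharp$ is therefore determined by a family of rational cohomology classes. These vanish on every connected finite subcomplex of a CW model, so they are zero.
\end{proof}

Write $\Pi(B)$ for the rational Poincar\'e series of a space $B$.

\begin{lem}\label{lem:betti}
If $\Conn(Y)\ge\max\{k+1,\dim X\}$, then coefficientwise
\[
\Pi(\F_*(X_\alpha,Y))\le\Pi(\F_*(X,Y))\cdot\Pi(\Omega^{k+1}Y).
\]
Equality holds if and only if \eqref{eq:fib} is fibre homotopy trivial.
\end{lem}

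\begin{proof}
The base and the fibre are connected and of finite rational type. The fibration is pulled back from the simply-connected space $\Omega^kY$, so its Serre spectral sequence has untwisted coefficients. This gives the inequality.

If equality holds, the spectral sequence collapses, and $i^\sharp$ is injective on cohomology. Since $\alpha^\sharp i^\sharp$ is null-homotopic, $\alpha^\sharp$ vanishes on reduced cohomology. Its target is a product of rational Eilenberg--Mac Lane spaces, so it is null-homotopic, and Lemma~\ref{lem:crit} applies. The converse is clear.
\end{proof}

The next fact is known; compare \cite[Theorem 6.1]{LS}.

\begin{lem}\label{lem:WL}
Let $Z$ be a connected finite complex, and let $T$ be the universal cover of the base component of $\F(Z,Y)$. Then $T$ is a rational space of finite type and $\WL(T)\le\WL(Y)$.
\end{lem}

\begin{proof}
The first assertion follows by induction on the cells of $Z$. Suppose that $L_Y^{(m)}=0$ with $m\ge1$. By Kaji's theorem \cite{Ka}, the iterated commutator map $(\Omega Y)^{m+1}\to\Omega Y$ is null-homotopic. The same then holds for $\Omega\F(Z,Y)=\F(Z,\Omega Y)$, whose multiplication is pointwise. Hence its iterated Samelson products of $m+1$ classes vanish \cite{BG}, and $L_T^{(m)}=0$.
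\end{proof}

\section{A universal Lie model and proofs of Theorems \ref{thm:main} and \ref{thm:compare}}\label{sec:3}

We first justify \eqref{eq:P}. There $h(P_n^{\otimes(n+1)})$ is a copy of $P_n^{\otimes(n+1)}$ with degrees raised by one. Since $W$ is positively graded, the new generators of degree $q$ depend only on the part of $P_n$ of degree less than $q$. Thus $P_n$ and its derivation $d$ are defined by induction on the degree, and $P_n$ is of finite type. As $\beta_n$ commutes with $d$, the same induction gives
\[
d^2h(\xi)=d\beta_n(\xi)-\beta_n(d\xi)+h(d^2\xi)=0.
\]

\begin{prop}\label{prop:univ}
One has $H(P_n)^{(n)}=0$. The cycle $z_\alpha$ bounds in $P_n$ if and only if $f_*[\alpha]=0$ for every map $f\colon X\to T$ with $L_T^{(n)}=0$. Consequently
\begin{equation}\label{eq:min}
\hbl(\alpha)=\inf\{\WL(T)\mid f\colon X\to T,\ f_*[\alpha]\ne0\text{ in }L_T\}.
\end{equation}
If $[\alpha]\neq0$, the infimum is finite and is attained by a rational space $T$ with $\dim\pi_*(T)<\infty$.
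\end{prop}

\begin{proof}
The first two assertions are trivial for $n=0$, so let $n\ge1$. The chain map $\beta_n$ is null-homotopic on $P_n$, whence $H(P_n)^{(n)}=0$. If $z_\alpha$ does not bound in $P_n$, the inclusion $\LL(W)\to P_n$ is realized by a map $f\colon X\to T$ with $L_T^{(n)}=0$ and $f_*[\alpha]\ne0$.

Conversely, let $\varphi\colon\LL(W)\to L$ represent a map to a space $T$ with $L_T^{(n)}=0$. By the K\"unneth theorem, $\beta_n\colon L^{\otimes(n+1)}\to L$ is zero on homology. Since we work over a field, $\beta_n=dh_L+h_Ld$ for some linear map $h_L$ of degree one. The rule
\[
\varphi(h(\xi))=h_L(\varphi^{\otimes(n+1)}\xi)
\]
extends $\varphi$, by induction on the degree, to a DGL morphism $P_n\to L$. So $\varphi(z_\alpha)$ bounds in $L$ whenever $z_\alpha$ bounds in $P_n$.

Formula \eqref{eq:min} follows. Finally, replacing $T$ by the $k$th Postnikov section of $T_\Q$ keeps $f_*[\alpha]$ non-zero and replaces $L_T$ by a finite-dimensional quotient.
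\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (1), and let $Y$ be rational with $\WL(Y)\le n$. Let $Z$ be a connected finite complex. A based map $g\colon X\to\F(Z,Y)$ lifts to the space $T$ of Lemma~\ref{lem:WL}. Since $\WL(T)\le n<\hbl(\alpha)$, the lift kills $[\alpha]$ by \eqref{eq:min}. As $T$ is rational, $g\alpha$ is null-homotopic. Lemma~\ref{lem:crit} now gives (2).

If $\hbl(\alpha)\le n$, then \eqref{eq:min} provides a rational space $Y$ with $\WL(Y)\le n$ and a map $f\colon X\to Y$ with $f\alpha$ essential. The fibre of \eqref{eq:fib} over $f$ is empty, so (2) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
A map $X\to T$ sends $L_X^{(n)}$ into $L_T^{(n)}$, so $\hbl(\alpha)\ge\bl(\alpha)$. If $X$ is coformal, there is a quasi-isomorphism $\LL(W)\to(L_X,0)$. The projection $L_X\to L_X/L_X^{(n)}$ is then induced by a map of spaces, which gives the reverse inequality.

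The example is a third order Whitehead product of three long brackets. Take cycles $a_{ij}$ of degree $2$, for $1\le i\le3$ and $0\le j\le n$, and put $b_i=\beta_n(a_{i0}\otimes\dots\otimes a_{in})$. Let $W$ have as a basis the $a_{ij}$ and three elements $e_i$ of degree $4n+5$, with
\[
de_1=[b_2,b_3],\qquad de_2=[b_3,b_1],\qquad de_3=[b_1,b_2].
\]
This is the Quillen model of a complex $X$ obtained by attaching three cells to a wedge of $3$-spheres. By the Jacobi identity,
\[
z=[b_1,e_1]+[b_2,e_2]+[b_3,e_3]
\]
is a cycle of degree $6n+7$. Let $\alpha\colon S^{6n+8}\to X$ represent a non-zero multiple of its class.

In $P_n$ we have $b_i=dy_i$, where $y_i=h(a_{i0}\otimes\dots\otimes a_{in})$. Therefore
\[
z-d\sum_i[y_i,e_i]=[y_1,[b_2,b_3]]+[y_2,[b_3,b_1]]+[y_3,[b_1,b_2]].
\]
The right side is the image of a cycle in the free DGL on six symbols $y_i,b_i$ with $dy_i=b_i$. That DGL is acyclic. Hence $z$ bounds in $P_n$, and $\hbl(\alpha)\ge n$.

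To compute $\bl(\alpha)$, grade $\LL(W)$ by the multidegree in the letters $a_{ij}$, giving $e_i$ the multidegree of $de_i$. Every letter occurs exactly once in the multidegree of $z$. A monomial in whose multidegree no letter is repeated contains at most one $e_i$. In particular there are no non-zero boundaries of the degree and multidegree of $z$.

Suppose that the class of $z$ is decomposable. Then $z$ is a sum of brackets $[x,y]$ of homogeneous cycles with complementary non-zero multidegrees, with $x$ of even degree and $y$ of odd degree. The multidegree of $y$ misses some letter $a_{ij}$. For this $i$, each monomial of $y$ consists of one $e_i$ and some letters from $\{a_{i0},\dots,a_{in}\}$. In the tensor algebra we can thus write
\[
y=\sum\lambda_{u,u'}\,u\,e_i\,u',\qquad dy=\sum\lambda_{u,u'}\,u\,(de_i)\,u',
\]
where $u,u'$ are words in those letters. The element $de_i$ is non-zero and involves none of them, so the elements $u(de_i)u'$ are linearly independent. Hence $y=0$. This contradicts $z\ne0$, and so $\bl(\alpha)=0$.
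\end{proof}

For the maps $\alpha$ just constructed, no space $Y$ satisfies \eqref{eq:KY}, whereas \eqref{eq:fib} is rationally trivial for every $Y$ with $\WL(Y)<n$.

\section{Weighted Lie models and proof of Theorem \ref{thm:sharp}}\label{sec:4}

A \emph{weighted DGL} is a positively graded DGL with a decomposition $M=\bigoplus_{j\ge1}M\langle j\rangle$ into finite-dimensional subcomplexes such that $[M\langle i\rangle,M\langle j\rangle]\subset M\langle i+j\rangle$. We write $M\langle{>}r\rangle$ for the ideal spanned by the weights greater than $r$.

Weights allow one to raise the connectivity without changing the brackets. This is a familiar device; compare the rescalings in \cite{PS}.

\begin{prop}\label{prop:regrade}
Let $M$ be a finite-dimensional weighted DGL with $H(M)^{(m+1)}=0$. Suppose that some DGL morphism $\varphi\colon\LL(W)\to M$ sends $z_\alpha$ to a cycle that does not bound. Then there are rational spaces $Y$ of arbitrarily high connectivity, with $\dim\pi_*(Y)<\infty$ and $\WL(Y)\le m$, for which equality fails in Lemma~\ref{lem:betti}.
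\end{prop}

\begin{proof}
Let $r$ be the largest weight in $M$, and let $2N$ exceed all degrees in $M$. Let $M_N$ be $M$ with the degrees in weight $j$ raised by $2Nj$. The shifts are even and additive, so $M_N$ is a DGL. It is a Lie model of a $2N$-connected rational space $Y$ with finite-dimensional homotopy and $\WL(Y)\le m$.

Let $Z$ be the $r$th stage of the James construction on $S^{2N}$. This finite complex has the commutative model $A=\Q[u]/(u^{r+1})$, where $u$ has homological degree $-2N$. By \cite[Theorem 1.5]{Be}, the cochain algebra of the non-negative truncation of $A\otimes M_N$ is a Sullivan model of the base component of $\F(Z,Y)$. Our choice of $N$ makes $A\otimes M_N$ zero in degree $0$. So this component is simply-connected, with Lie model $(A\otimes M_N)_{>0}$.

Define
\[
\theta\colon M\to(A\otimes M_N)_{>0},\qquad\theta(x)=u^j\otimes x\quad\text{for }x\in M\langle j\rangle.
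\]
This is a DGL morphism, and it identifies $M$ with a direct summand of the target complex. Hence $\theta\varphi$ is realized by a based map $g\colon X\to\F(Z,Y)$ with $g\alpha$ essential. For $N$ large, Lemmas~\ref{lem:crit} and~\ref{lem:betti} give the result.
\end{proof}

If $X$ has positive weights, a quotient of $P_{n+1}$ will serve as $M$. In general we build $M$ in three steps. We filter a Sullivan model, pass to its Rees algebra to obtain weights, and then attach cells to bound the length of brackets in homology.

Let $T$ be a space with $\dim L_T<\infty$ and $L_T^{(c)}=0$, where $c\ge1$. The first step is the following normal form.

\begin{lem}\label{lem:normal}
There are a minimal Sullivan model $(\wedge V,d)$ of $T$, a homogeneous basis $\mathcal B$ of $V$ and a function $e\colon\mathcal B\to\{1,\dots,c\}$ with the following property. Put
\[
w(v)=2c\,(|v|-1)+e(v)\qquad(v\in\mathcal B),
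\]
and extend $w$ additively to monomials. Then $w(\mu)\le w(v)$ for every monomial $\mu$ occurring in $dv$.
\end{lem}

The proof is given in the appendix. Let $F_j\subset\wedge^+V$ be the span of the monomials $\mu$ with $w(\mu)\le j$. It is a finite-dimensional subcomplex. With $t$ a cocycle of degree zero, form the Rees algebra
\[
R=\Q\oplus\bigoplus_{j\ge1}F_jt^j\subset\wedge V\otimes\Q[t].
\]
Apply Quillen's functor $\mathcal L$ \cite[Section 22]{FHT} to the coalgebra $\Q\oplus\bigoplus_j(F_jt^j)^*$. This gives a weighted DGL
\[
K=\Bigl(\LL\bigl(\textstyle\bigoplus_{j\ge1}s^{-1}(F_jt^j)^*\bigr),\,D_0+D'\Bigr),
\]
where $D_0$ is dual to the product of $R$ and $D'$ is dual to $d$.

For $v\in\mathcal B$ and $i\ge0$, put $v_{[i]}=vt^{w(v)+i}$. Let $x_{v,i}$ be the generator of $K$ dual to $v_{[i]}$ with respect to the monomial basis of $R$. Define the \emph{excess} of an element of weight $j$ and degree $q$ to be $j-2cq$. Excess is additive under brackets, and the differential raises it by $2c$. The element $x_{v,i}$ has excess $e(v)+i\ge1$.

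\begin{lem}\label{lem:rees}
The $x_{v,i}$ are cycles. Their classes are linearly independent and generate the Lie algebra $H(K)$. In particular $H(K)$ is concentrated in positive excess.
\end{lem}

\begin{proof}
Grade $R$ by \emph{length}, the number of factors from $V$. The $v_{[i]}$ form a basis in length one. Order $\mathcal B$, and order the $v_{[i]}$ lexicographically by the pair $(i,v)$. Call a product $v_{[i]}v'_{[j]}$ \emph{admissible} if $i=0$ and $v\le v'$, with $v<v'$ when $|v|$ is odd.

A non-admissible product of two generators is zero or equals, up to sign, a lexicographically smaller admissible product. The non-empty words in which all adjacent pairs are admissible are
\[
v^1_{[0]}\cdots v^{p-1}_{[0]}v^p_{[i]}=\mu\,t^{w(\mu)+i},\qquad \mu=v^1\cdots v^p\ne0,\quad v^1\le\dots\le v^p.
\]
They form a basis of $R^+$. So $R$ is a quadratic algebra with a Poincar\'e--Birkhoff--Witt basis, and it is finite-dimensional in each weight. By Priddy's theorem \cite[Theorem 5.3]{Pr} such an algebra is Koszul: ignoring its differential, $\operatorname{Ext}^p_R(\Q,\Q)$ is concentrated in length $p$.

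Extend the length additively to $K$. Then $D_0$ preserves length and $D'$ lowers it. Both vanish in length one, which is spanned by the $x_{v,i}$.

The enveloping algebra of $(K,D_0)$ is the cobar construction computing $\operatorname{Ext}_R(\Q,\Q)$. The homology of a DGL injects into that of its enveloping algebra. Hence $H(K,D_0)$ is concentrated in the part of $K$ where the length equals the number of generators. That part is spanned by brackets of the $x_{v,i}$.

These brackets are cycles for $D_0+D'$. Therefore the spectral sequence of the length filtration, which is finite in each weight, collapses at $E^1=H(K,D_0)$. This proves generation. It also proves independence, as there are no $D_0$-boundaries of length one.
\end{proof}

The last step removes all homology of excess at least $2c$.

\begin{lem}\label{lem:kill}
Let $K$ be any weighted DGL whose homology is concentrated in positive excess, and let $r\ge1$. There is a morphism of weighted DGLs $K\to M$ such that
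\begin{enumerate}
\item[(i)] $M\langle{>}r\rangle=0$ and $H(M)^{(2c-1)}=0$;
\item[(ii)] $H(K)\to H(M)$ is injective in weights at most $r$ and excess less than $2c$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a weight $j$. Form the free extension $K'=K\amalg\LL(S)$, where $S$ has weight $j$ and $s\mapsto[ds]$ is an isomorphism from $S$ onto the part of $H(K)$ of weight $j$ and excess at least $2c$. Then $S$ lies in non-negative excess. We claim that $H(K')$ lies in positive excess, and that $H(K)\to H(K')$ is injective in excess less than $2c$.

It suffices to prove this for the augmentation ideals of the enveloping algebras. Put $G=H(UK)=UH(K)$. Its augmentation ideal $G^+$ lies in positive excess. Filter $UK'$ by the number of factors from $S$. The filtration is finite in each weight, and its spectral sequence has
\[
E^1_p=G\otimes(S\otimes G)^{\otimes p}.
\]
All terms lie in non-negative excess, and every differential raises the excess by $2c$. So no non-zero element of $E^1_0=G$ of excess less than $2c$ is hit. This proves the injectivity.

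For $p\ge1$, the part of $E^1_p$ of excess zero is $S_0^{\otimes p}$, where $S_0$ is the part of $S$ of excess zero. The component of $d^1(s_1\otimes\dots\otimes s_p)$ whose first $G$-factor lies in $G^+$ is $[ds_1]\otimes s_2\otimes\dots\otimes s_p$. Thus $d^1$ is injective on $S_0^{\otimes p}$, and only the unit survives in excess zero. The claim follows.

The extension changes nothing in weights below $j$. In weight $j$ it adds only $S$, and so it kills exactly the homology of excess at least $2c$. Perform it successively for $j=1,\dots,r$, and then divide by the weights above $r$. The resulting DGL $M$ satisfies (ii), and $H(M)$ is concentrated in excess $1,\dots,2c-1$. A bracket of $2c$ homology classes has excess at least $2c$ and therefore vanishes. This is (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Suppose first that $X$ has positive weights. Let $h$ preserve weights. Since $W$ is finite-dimensional and $h$ has at least two arguments, $P_{n+1}$ is then a weighted DGL. The class of $z_\alpha$ is non-zero in $H(P_{n+1})$. It remains non-zero in the homology of $M=P_{n+1}/P_{n+1}\langle{>}r\rangle$ for large $r$. As $H(M)$ is a quotient of $H(P_{n+1})$, we have $H(M)^{(n+1)}=0$. Proposition~\ref{prop:regrade} gives the required spaces with $\WL(Y)\le n$, and Theorem~\ref{thm:main} forces $\WL(Y)=n$.

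Now let $X$ be arbitrary. By Proposition~\ref{prop:univ} there is a map $f\colon X\to T$ with $f_*[\alpha]\ne0$, where $T$ is rational, $\dim L_T<\infty$ and $\WL(T)=n$. Put $c=n+1$, and construct $\wedge V$, $R$ and $K$ as above.

The DGL $L=\mathcal L((\wedge V)^*)$ is a Lie model of $T$. Regard $V^*$ as the space of functionals on $\wedge^+V$ that vanish on decomposables. The proof of Lemma~\ref{lem:rees}, applied to $\wedge V$ in place of $R$, shows that $s^{-1}V^*$ consists of cycles and injects into $H(L)$. By dimension it maps onto $H(L)\cong L_T$. Let $\varphi\colon\LL(W)\to L$ represent $f$. Then $\varphi(z_\alpha)$ is homologous to $s^{-1}\xi$ for some non-zero $\xi\in(V^k)^*$. Choose $v\in\mathcal B$ with $\xi(v)\ne0$, and put $r=w(v)$.

For a functional $\eta$ on $\wedge^+V$, define $\eta_j\in(F_jt^j)^*$ by $\eta_j(\mu t^j)=\eta(\mu)$. Evaluation at $t=1$ is a morphism of differential algebras $R\to\wedge V$. Dualizing it gives a DGL morphism
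\[
\psi\colon L\to K/K\langle{>}r\rangle,\qquad\psi(s^{-1}\eta)=\sum_{j=1}^rs^{-1}\eta_j.
\]
The component of weight $r$ of $\psi(s^{-1}\xi)$ is
\[
\sum_{v'\in\mathcal B,\ w(v')\le r}\xi(v')\,x_{v',\,r-w(v')}.
\]
Its homology class is non-zero by Lemma~\ref{lem:rees}. Its excess is $r-2c(k-1)=e(v)<2c$.

The morphism $K\to M$ of Lemma~\ref{lem:kill} factors through $K/K\langle{>}r\rangle$ and does not kill this class. So the composite
\[
\LL(W)\stackrel{\varphi}{\longrightarrow}L\stackrel{\psi}{\longrightarrow}K/K\langle{>}r\rangle\longrightarrow M
\]
sends $z_\alpha$ to a cycle that does not bound. Since $2c-1=2n+1$, Proposition~\ref{prop:regrade} applies with $m=2n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dec}]
The $2$-skeleton is a wedge of spheres, for which the decomposition is clear. Attach the other cells one at a time in order of dimension. By \eqref{eq:min}, composing an attaching map with an inclusion does not decrease its higher bracket length. So Theorem~\ref{thm:main} applies at every step.

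For the converse, choose a cell whose attaching map has higher bracket length $m$, and attach it first among the cells of its dimension. Let $Y$ be given by Theorem~\ref{thm:sharp} for this map, with $\Conn(Y)\ge\dim X$. The inequality of Lemma~\ref{lem:betti} holds at every step, and equality fails at the chosen one. All the series have non-negative coefficients and constant term $1$. Hence $\Pi(\F_*(X,Y))\ne\prod_j\Pi(\Omega^jY)^{n_j}$.
\end{proof}

\section{Appendix}

We prove Lemma~\ref{lem:normal}. Let $(\wedge V,d)$ be a minimal Sullivan model of $T$. Write $d=d_1+d_2+\cdots$, where $d_i$ raises the word length by $i$. The space $V$ is dual to $sL_T$, and $d_1$ is dual to the bracket \cite[Section 21]{FHT}.

Let $V_{\le e}$ be the annihilator of $sL_T^{(e)}$, so that $V_{\le0}=0$ and $V_{\le c}=V$. This filtration plays the role of the one defining the $d_1$-depth in \cite{KY}. Choose a graded complement $V(e)$ of $V_{\le e-1}$ in $V_{\le e}$, and say that its elements have \emph{height} $e$. Extend the height additively to a grading of $\wedge V$.

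Since $[L_T^{(i-1)},L_T^{(j-1)}]\subset L_T^{(i+j-1)}$, the derivation $d_1$ does not increase height. Its height-preserving part $\partial$ is a differential, dual to the bracket of $\bigoplus_eL_T^{(e-1)}/L_T^{(e)}$. This Lie algebra is generated by its first summand, so $V\cap\ker\partial=V(1)$. We need the following elementary bound on its cohomology.

\begin{lem}\label{lem:height}
For $p\ge1$, the cohomology of $(\wedge V,\partial)$ in word length $p$ vanishes in heights greater than $1+(p-1)c$.
\end{lem}

\begin{proof}
The case $p=1$ has just been noted. Let $p\ge2$, and let $\overline V$ be a copy of $V$ with the same degrees and heights. Let $\sigma\colon\wedge V\to\wedge V\otimes\overline V$ be the derivation of degree zero with $\sigma v=\bar v$. Make $\wedge V\otimes\overline V$ a differential module by setting $\partial\bar v=\sigma\partial v$.

Define a $\wedge V$-linear map $\iota\colon\wedge V\otimes\overline V\to\wedge V$ by $\iota(\bar v)=ev$ for $v\in V(e)$. Then $\iota\sigma$ is multiplication by the height, which commutes with $\partial$. It follows that both $\sigma$ and $\iota$ are chain maps. So the cohomology in word length $p$ injects into the cohomology at $\wedge^{p-1}V\otimes\overline V$.

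Filter $\wedge V\otimes\overline V$ by the subcomplexes $\wedge V\otimes\overline V_{\le e}$. The quotients are $(\wedge V,\partial)\otimes\overline V(e)$ with $e\le c$. By induction on $p$, the cohomology in question lies in heights at most $1+(p-2)c+c$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:normal}]
Let $\mathcal B$ be a union of homogeneous bases of the spaces $V(e)$, and write $e(\mu)$ for the height of a monomial $\mu$. We first arrange, without changing $d_1$, that
\begin{equation}\label{eq:cubic}
\text{every monomial of $d_2v$ has height at most }e(v)+2c\qquad(v\in\mathcal B).
\end{equation}
We argue by induction on $|v|$. Note that $dv$ involves only generators of degree less than $|v|$. The identity $d_1d_2v=-d_2d_1v$ and the inductive hypothesis show that $d_1d_2v$ lies in heights at most $e(v)+2c$.

Suppose that the component $u$ of $d_2v$ of greatest height has height $q>e(v)+2c$. Then $\partial u=0$ and $q>1+2c$. By Lemma~\ref{lem:height}, $u=\partial y$ for some $y\in\wedge^2V$ of degree $|v|$ and height $q$.

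Let $\gamma$ be the algebra automorphism that sends $v$ to $v-y$ and fixes the rest of $\mathcal B$, and replace $d$ by $\gamma^{-1}d\gamma$. This changes neither $d_1$ nor the differentials of the other generators of degree at most $|v|$. It replaces $d_2v$ by $d_2v-d_1y$, which lies in heights less than $q$. Finitely many such changes give \eqref{eq:cubic}.

Now let $\mu$ be a monomial of word length $p$ in $dv$. Since $|\mu|=|v|+1$,
\[
w(v)-w(\mu)=2c(p-2)+e(v)-e(\mu).
\]
For $p=2$ this is non-negative because $d_1$ does not increase height. For $p=3$ it is non-negative by \eqref{eq:cubic}. For $p\ge4$ it is at least $2c(p-2)+1-pc=c(p-4)+1$, which is positive.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} A. Berglund, \emph{Rational homotopy theory of mapping spaces via Lie theory for $L_\infty$-algebras}, Homology Homotopy Appl. 17 (2015), 343--369; arXiv:1110.6145.

\bibitem{BG} I. Berstein and T. Ganea, \emph{Homotopical nilpotency}, Illinois J. Math. 5 (1961), 99--130.

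\bibitem{BMSS} R. Body, M. Mimura, H. Shiga and D. Sullivan, \emph{$p$-universal spaces and rational homotopy types}, Comment. Math. Helv. 73 (1998), 427--442.

\bibitem{BuG} U. Buijs and J. J. Guti\'errez, \emph{Homotopy transfer and rational models for mapping spaces}, J. Homotopy Relat. Struct. 11 (2016), 309--332; arXiv:1210.4664.

\bibitem{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{Rational Homotopy Theory}, Graduate Texts in Mathematics 205, Springer, 2001.

\bibitem{FT} Y. F\'elix and D. Tanr\'e, \emph{$H$-space structure on pointed mapping spaces}, Algebr. Geom. Topol. 5 (2005), 713--724.

\bibitem{HMR} P. Hilton, G. Mislin and J. Roitberg, \emph{Localization of Nilpotent Groups and Spaces}, North-Holland Mathematics Studies 15, 1975.

\bibitem{Ka} S. Kaji, \emph{On the nilpotency of rational $H$-spaces}, J. Math. Soc. Japan 57 (2005), 1153--1165.

\bibitem{Ko} Y. Kotani, \emph{Note on the rational cohomology of the function space of based maps}, Homology Homotopy Appl. 6 (2004), 341--350.

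\bibitem{KY} K. Kuribayashi and T. Yamaguchi, \emph{A rational splitting of a based mapping space}, Algebr. Geom. Topol. 6 (2006), 309--327; arXiv:0902.4876.

\bibitem{LS} G. Lupton and S. B. Smith, \emph{Whitehead products in function spaces: Quillen model formulae}, J. Math. Soc. Japan 62 (2010), 49--81; arXiv:0812.1829.

\bibitem{PS} S. Papadima and A. I. Suciu, \emph{Homotopy Lie algebras, lower central series and the Koszul property}, Geom. Topol. 8 (2004), 1079--1125.

\bibitem{Pr} S. B. Priddy, \emph{Koszul resolutions}, Trans. Amer. Math. Soc. 152 (1970), 39--60.

\end{thebibliography}

\end{document}
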